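\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\Hyp}{\varDelta^1_1}
\newcommand{\lw}{\leq_W}
\newcommand{\ew}{\equiv_W}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\step}{\medskip\noindent$\bullet$\ }

\title{Every Borel set is Wadge equivalent to an $\omega$-power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $\om$-power $V^\om$ of a finitary language $V$ consists of the infinite concatenations of words of $V$. Niwinski, Simonnet and Staiger asked how complicated such a set can be topologically. Finkel and Lecomte found complete $\om$-powers for all the classes $\bS{\xi}$ and $\bP{\xi}$, and asked for the Wadge hierarchy of $\om$-powers. Only particular families of degrees have been obtained since.

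We prove that every Borel subset of the Cantor space is Wadge equivalent to the $\om$-power of a language over two letters. The language can be taken regular if the set is $\om$-regular, and one-counter if the set is hyperarithmetical. We also prove that the ranks of the Borel $\om$-powers of one-counter, context-free or recursive languages have supremum $\delta^1_2$. This refutes the conjecture that they go up to $\gamma^1_2$.
\end{abstract}

\section{Introduction}

Infinite concatenation turns a language $V$ of finite words into a language $V^\om$ of infinite words, its $\om$-power. Regular and context-free $\om$-languages are built from such sets: they are the finite unions of sets $UV^\om$ with $U,V$ regular, respectively context-free \cite{Sta97}. An $\om$-power is always analytic, and Niwinski \cite{Niw90}, Simonnet \cite{Sim92} and Staiger \cite{Sta97} asked which topological complexities actually occur.

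Finkel gave $\bP{n}$-complete examples, an analytic complete example, and a Borel example of infinite rank \cite{Fin01,Fin03,Fin04}. Duparc and Finkel obtained a Borel example of infinite rank from a context-free language \cite{DF07}. Finkel and Lecomte then proved that each class $\bS{\xi}$ or $\bP{\xi}$, for $1\leq\xi<\om_1$, has a complete $\om$-power \cite{FL07}. They proposed two further problems.

The first is to determine the Wadge degrees of $\om$-powers. Complete $\om$-powers are constructed in \cite{FL09} for $\check D_2(\bS{\xi})$, and for non-self-dual classes with suitable closure properties, such as $\check D_\eta(\bS{\xi})$ with $\xi\geq3$ and $\eta\geq\om$ indecomposable. Regular languages give the classes $D_n(\bS1)$, $\check D_n(\bS1)$ and $D_{2n+1}(\bS1)\oplus\check D_{2n+1}(\bS1)$ \cite{FL24}, as well as $D_{2n+1}(\bP2)$ \cite{FGL26}. One-counter languages give the Borel classes of finite rank \cite{FL20}. Recently Duparc, Finkel and Lecomte obtained the classes $D_{2n+1}(\bP{k})$, for finite $n$ and $k$, from one-counter languages, with a conditional result for $\check D_{2n}(\bP{k})$ \cite{DFL26}. Vishnikin found $\om$-powers in ${\bf\Delta}^0_2$ and in ${\bf\Delta}^0_3$ lying beyond the finite levels of the corresponding difference hierarchies \cite{Vis26}.

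The second problem concerns the infinite Borel ranks of $V^\om$ when $V$ is one-counter, context-free or recursive. The ranks of the Borel $\om$-languages accepted by B\"uchi one-counter automata have supremum $\gamma^1_2$ \cite{Fin06}, an ordinal strictly greater than $\delta^1_2$ \cite{KMS89}. It was suggested in \cite{FL07}, and conjectured in \cite[Section 8.3]{Fin08}, that $\om$-powers of one-counter languages go equally high.

We solve the first problem for all Borel sets: \emph{every} Borel Wadge degree of the Cantor space, self-dual or not, contains an $\om$-power. Regular languages give every degree of an $\om$-regular language, and one-counter languages give every degree of a hyperarithmetical set. As for the second problem, we show that one-counter languages give the same Borel degrees as arbitrary hyperarithmetical languages, and that the supremum of the ranks is exactly $\delta^1_2$. So the conjecture is false.

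Two ideas come from \cite{FL07}, which builds on Arnold's transition systems \cite{Arn83}. One is to record a state by the place where an infinite word is cut. The other is to enlarge the language so that ill-formed words contribute little complexity. Accepting ill-formed words by cutting them out of phase is a device also found in \cite{Vis26}. Detecting an error in a coded computation with one counter is classical, and was applied to $\om$-languages in \cite{Fin06}. Our coding preserves the Wadge degree exactly, and so requires no closure assumption on the class. The upper bound $\delta^1_2$ relies on an ordinal rank studied by Lecomte \cite{Lec05}.

Section 2 contains the background and two lemmas on Wadge reducibility. The results above are proved in Section 3. In Section 4 we show that the main theorem extends to all analytic sets under analytic determinacy, but not in ZFC alone.

\section{Topology}

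Alphabets are finite and have at least two letters, and $2=\{0,1\}$. We write $\Si^{<\om}$, $\Si^+$ and $\Si^\om$ for the sets of finite, non-empty finite, and infinite words over $\Si$. The empty word is $\emptyset$, the length of $s$ is $|s|$, and $x\lceil n$ is the prefix of $x$ of length $n$. We write $s\prec x$ if $s$ is a prefix of $x$, possibly equal to $x$. In this case the \emph{tail} $x-s$ is defined by $x=s(x-s)$. For $V\subseteq\Si^{<\om}$, the set of finite concatenations of words of $V$ is $V^*$, and
$$V^\om=\{v_0v_1\ldots\in\Si^\om\mid \forall i\ \ v_i\in V\}.$$
The sets $N_s=\{x\in\Si^\om\mid s\prec x\}$ form a clopen basis of the compact space $\Si^\om$.

If $\Si$ has $n$ letters, let $h$ be a morphism sending them to the $n$ words $0$, $10,\ldots,$ $1^{n-2}0$, $1^{n-1}$. It induces a recursive homeomorphism from $\Si^\om$ \emph{onto} $2^\om$, and $h[V^\om]=h[V]^\om$. We can therefore always return to two letters.

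A \emph{one-counter language} is a language accepted by a non-deterministic pushdown automaton with a single stack symbol besides the bottom marker. Both the regular and the one-counter languages are closed under union, concatenation, star and rational transductions \cite{Ber79}. The latter include morphisms, intersection with a regular language, and taking prefixes. For $\om$-regular languages we refer to \cite{PP04}.

\medskip
We use the notation of \cite{Kec95} for the Borel classes $\bS{\xi},\bP{\xi}$ and the difference classes $D_\eta(\bS{\xi})$. The dual of a class $\bf\Gamma$ is $\check{\bf\Gamma}$. The \emph{rank} of a Borel set is the least $\xi$ such that it belongs to $\bS{\xi}\cup\bP{\xi}$.

For $B\subseteq Y$ and $C\subseteq Y'$, we say that $B$ \emph{reduces} to $C$, and write $B\lw C$, if $B=f^{-1}(C)$ for some continuous $f:Y\to Y'$. The associated equivalence relation is $\ew$, and its classes are the \emph{Wadge degrees}. We write $B|K$ for $B\cap K$ viewed as a subset of the space $K$. If $Y$ is partitioned into finitely many clopen sets $K$ with $B|K\lw C$, then $B\lw C$. In particular the disjoint sum $B_0\oplus\cdots\oplus B_{k-1}$, taken in the sum of the ambient spaces, is a least upper bound of the $B_i$.

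For Borel subsets $B,C$ of Cantor spaces, Wadge's lemma gives $B\lw C$ or $C\lw\neg B$. Moreover there is no infinite strictly decreasing sequence of Borel degrees \cite[21.14, 21.15]{Kec95}. Say that a set has \emph{finite level} if it is a finite Boolean combination of open sets. We use three facts, of which the first two follow at once from Wadge's lemma.
\begin{description}
\item[(W1)] If $C$ is Borel and not $\bS{\eta}$, then every $\bP{\eta}$ set reduces to $C$.
\item[(W2)] If $C$ is Borel and not of finite level, then every set of finite level reduces to $C$.
\item[(W3)] Every set of finite level is Wadge equivalent to an $\om$-regular language.
\end{description}
For (W3), recall that such a set is complete for one of the classes $D_n(\bS1)$, $\check D_n(\bS1)$, $D_n(\bS1)\oplus\check D_n(\bS1)$ with $n\in\om$, and that these classes have $\om$-regular complete sets \cite{Wad83,Wag79,PP04}.

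\begin{definition}
A set $C\subseteq2^\om$ is \emph{pointed} if there is $b\in2^\om$, called a \emph{base point}, such that $C\lw C|N_{b\lceil n}$ for all $n$. A \emph{target} is a pointed Borel set which is not of finite level.
\end{definition}

The next two lemmas are variants of familiar facts of Wadge theory \cite{Wad83,Dup01}. We prove them in the form needed here. Put $t^{-1}B=\{x\mid tx\in B\}$.

\begin{lemma}\label{decomp}
Let $B\subseteq2^\om$ be Borel and not of finite level. There are a finite partition $(N_t)_{t\in T}$ of $2^\om$ and targets $C_0,\ldots,C_{m-1}$, taken among the sets $t^{-1}B$ with $t\in T$, such that each of these sets $t^{-1}B$ reduces to some $C_i$. In particular $B\ew C_0\oplus\cdots\oplus C_{m-1}$.
\end{lemma}

\begin{proof}
For each $x$, the degrees of the sets $(x\lceil n)^{-1}B$ are non-increasing, hence eventually constant. So $t^{-1}B$ is pointed for some $t\prec x$. Two basic clopen sets are nested or disjoint, so compactness gives a finite partition $(N_t)_{t\in T}$ with every $t^{-1}B$ pointed. Let the $C_i$ be those $t^{-1}B$ which are not of finite level. There is at least one, and the sets of finite level reduce to it by (W2). \qed
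\end{proof}

\begin{lemma}\label{absorb}
Let $C$ be a target with base point $b$, let $X\subseteq\Si^\om$, and let $K\subseteq\Si^\om$ be closed. Each of the following conditions implies $X\lw C$.

\noindent (a) $X|K\lw C$ and $X\setminus K$ is open.

\noindent (b) The complement of $K$ is a disjoint union of sets $N_u$ with $X|N_u\lw C$, and every $y\in K$ satisfies $y\in X\Leftrightarrow b\in C$.
\end{lemma}

\begin{proof}
(a) Let $f:K\to2^\om$ reduce $X|K$ to $C$, and consider the closed set
$$F=\{y\in K\mid \forall n\ \ C\cap N_{f(y)\lceil n}\mbox{ is not of finite level}\}.$$
Each $y\notin F$ has a clopen neighbourhood $N$ such that $X\cap N$ has finite level. Indeed, if $y\notin K$, take $N$ disjoint from $K$. If $y\in K$, take $n$ such that $C\cap N_{f(y)\lceil n}$ has finite level, and $N$ with $f[K\cap N]\subseteq N_{f(y)\lceil n}$. Then $X\cap K\cap N$ has finite level and $(X\setminus K)\cap N$ is open. By compactness, $X\cap N$ has finite level for every clopen $N$ disjoint from $F$. If $F$ is empty, (W2) ends the proof.

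Otherwise, partition the complement of $F$ into the sets $N_u$, where $u$ is minimal such that $N_u\cap F=\emptyset$. For each such $u$ choose $y_u\in F$ extending $u\lceil(|u|-1)$. By (W2), there is a reduction of $X|N_u$ to $C|N_{f(y_u)\lceil|u|}$. Let $g$ be the union of these reductions and of the restriction of $f$ to $F$. Then $X=g^{-1}(C)$, and $g$ is continuous outside $F$. If points $y_j\in N_{u_j}$ converge to $y\in F$, then $|u_j|\to\infty$ and $y_{u_j}\to y$, so that $g(y_j)\to f(y)$. Thus $g$ is continuous.

(b) Send $K$ to $b$, and on each $N_u$ use a reduction of $X|N_u$ to $C|N_{b\lceil|u|}$. The resulting map is continuous at the points of $K$, since only finitely many $u$ have length below a given bound. \qed
\end{proof}

We finally recall some effective notions, see \cite{Mos80}. Lightface classes are written in italics, and \emph{hyperarithmetical} means $\Hyp$. Let $\WO$ be the set of strict well-orders of $\om$, let $|w|$ be the order type of $w\in\WO$, and put $\WO_{\leq\beta}=\{w\in\WO\mid |w|\leq\beta\}$. The ordinals $\ck$ and $\delta^1_2$ are the suprema of the types of the recursive and of the $\varDelta^1_2$ well-orders, respectively.

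A \emph{$\bS1$-code} is a sequence of clopen sets, and stands for their union. For $\xi\geq2$, a \emph{$\bS{\xi}$-code} is a sequence of $\bS{\eta_n}$-codes with $\eta_n<\xi$, and stands for the union of the complements of the sets they code. We use the following theorems.
\begin{description}
\item[(E1)] Every $\Hyp$ subset of $\om$ is recursive in some $z_0\in2^\om$ such that $\{z_0\}$ is $\varPi^0_2$ \cite[Chapter II]{Sac90}.
\item[(E2)] A $\Hyp$ subset of $2^\om$ has rank below $\ck$. If it is $\bS{\xi}$ with $\xi<\ck$, then it has a $\Hyp$ $\bS{\xi}$-code (Louveau \cite{Lou80}).
\item[(E3)] The ranks of the trees in an analytic set of well-founded trees on $\om$ are bounded below $\om_1$. The types in a $\varSigma^1_1(u)$ subset of $\WO$ are bounded by an ordinal recursive in $u$ \cite{Kec95,Mos80}.
\item[(E4)] Every non-empty $\varPi^1_1$ set of reals has a $\varDelta^1_2$ element \cite[Section 4E]{Mos80}.
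\end{description}

\section{Main result}

\begin{theorem}\label{main}
Let $B\subseteq\Si^\om$ be a Borel set.\smallskip

\noindent (a) There is $A\subseteq2^{<\om}$ such that $A^\om\ew B$.\smallskip

\noindent (b) If $B$ is $\om$-regular, then $A$ can be chosen regular.\smallskip

\noindent (c) If $B$ is $\Hyp$, or if $B$ is the $\om$-power of a $\Hyp$ language, then $A$ can be chosen one-counter.
\end{theorem}

The proof has three parts. We first replace a system with finitely many states by a single language. We then simulate countably many states by three states. Finally we describe a Borel set by countably many states, none of which accepts anything more complicated than the set itself.

A \emph{finite system} is a family $(D_{pq})_{p,q<k}$ of subsets of $\Si^+$, where $k\geq1$. The set accepted from the state $p$ is
$$X_p=\{u_0u_1\ldots\mid \exists (p_i)_{i\in\om}\ \ p_0=p\mbox{ and }\forall i\ \ u_i\in D_{p_ip_{i+1}}\}.$$
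When we describe a system, the languages not mentioned are empty.

\begin{proposition}\label{finite}
Let $(D_{pq})_{p,q<k}$ be a finite system with every $X_p$ non-empty. Then there is $A\subseteq2^{<\om}$ such that $A^\om\ew X_0\oplus\cdots\oplus X_{k-1}$. If all the $D_{pq}$ are regular, or all are one-counter, then so is $A$.
\end{proposition}

\begin{proof}
Add a state $k$ with $D_{kk}=\Si$. As $X_k=\Si^\om\lw X_0$, the degree of the sum does not change.

\step Let $\Delta=\Si\cup\{{\bf c}_0,\ldots,{\bf c}_{k-1}\}$, with new letters ${\bf c}_p$. The \emph{phase} of ${\bf c}_p$ is $p$, and the phase of a letter of $\Si$ is $k$. A word over $\Delta$ is \emph{correct} if the phase increases by $1$ modulo $k+1$ from each letter to the next. Let $Y$ be the closed set of correct infinite words. It is partitioned into the relatively clopen sets $Y_p$, $p\leq k$, according to the phase of the first letter.

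For $p\leq k$, write $\pi={\bf c}_0\ldots{\bf c}_{k-1}$ as $l_pr_p$ with $|l_p|=p$. The map
$$g_p(x)=r_p\,x(0)\,\pi\,x(1)\,\pi\ldots$$
is a homeomorphism from $\Si^\om$ onto $Y_p$. For $u=u(0)\ldots u(n)$ put
$$\langle p,u,q\rangle=r_p\,u(0)\,\pi\,u(1)\ldots\pi\,u(n)\,l_q,$$
and let $D=\{\langle p,u,q\rangle\mid p,q\leq k,\ u\in D_{pq}\}$. These words are correct, and a product $\langle p,u,q\rangle\langle p',u',q'\rangle$ is correct exactly when $q=p'$. Hence
$$Z:=D^\om\cap Y=\bigcup_{p\leq k}g_p[X_p].$$
Let $P$ be the set of non-empty prefixes of elements of $Z$. Since no $X_p$ is empty and $X_k=\Si^\om$, we have $D\subseteq P$ and $\Delta\subseteq P$. We also have
\begin{equation}\label{prefix}
v\in D^*,\ \ u\in P,\ \ vu\mbox{ correct}\quad\Longrightarrow\quad vu\in P.
\end{equation}
Indeed, if $u\prec z\in Z$, then $vz$ is correct and belongs to $D^\om$.

\step We put
$$E=\{uaw\mid u\in P,\ a\in\Delta,\ ua\mbox{ is not correct},\ w\in\Delta^{<\om}\}$$
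and $A'=D\cup E$. Let us prove that $(A')^\om=Z\cup E\Delta^\om$.

Clearly $Z\subseteq(A')^\om$. Next, every infinite word has a tail in $(A')^\om$. If the word has a correct tail, then it has a tail in $Y_k\subseteq Z$. If not, it contains infinitely many non-overlapping incorrect factors of length two. Cutting just before each of them gives a tail in $E^\om$, because $\Delta\subseteq P$. As $E$ is closed under extensions, it follows that $E\Delta^\om\subseteq(A')^\om$.

Conversely, let $y=w_0w_1\ldots$ with all $w_i\in A'$. If $y$ is correct, then all $w_i$ are in $D$, and $y\in Z$. Otherwise write the longest correct prefix of $y$ as $w_0\ldots w_{i-1}u$, with $\emptyset\neq u\prec w_i$. The words $w_0,\ldots,w_{i-1}$ are correct, so they are in $D$. Moreover $u\in P$. This is clear if $w_i\in D$, and if $w_i\in E$ it holds because $u$ is then the longest correct prefix of $w_i$. By (\ref{prefix}), $w_0\ldots w_{i-1}u\in P$, so that $y\in E\Delta^\om$.

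\step For each non-empty correct word $u$ choose $y_u\in Y\cap N_u$, with $y_u\in Z$ if $u\in P$. Define $r:\Delta^\om\to Y$ as the identity on $Y$, and by $r(y)=y_u$ if $y\notin Y$ and $u$ is its longest correct prefix. If two words agree on their first $n$ letters, then so do their images. Thus $r$ is continuous, and the equality just proved says that $(A')^\om=r^{-1}(Z)$. Therefore
$$(A')^\om\ew Z|Y\ew X_0\oplus\cdots\oplus X_k.$$
We take $A=h[A']$.

The language $D$ is a finite union of images of the $D_{pq}$ under rational transductions. By (\ref{prefix}), $P$ is the set of non-empty correct prefixes of words of $D^*$. Since correctness is a regular condition, the last assertion follows from the closure properties recalled in Section 2. \qed
\end{proof}

We turn to countably many states. An \emph{open graph} is a family $G=(G_x)_{x\in2^\om}$ of directed graphs on $\om$ of the form
$$G_x=\{(p,q)\mid\exists s\prec x\ \ (p,s,q)\in R\},\qquad R\subseteq\om\times2^{<\om}\times\om.$$
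We call $G$ recursively enumerable (r.e.), or $\Hyp$, if $R$ can be chosen so. We put
$$B_q=\{x\in2^\om\mid G_x\mbox{ has an infinite path starting at }q\},$$
where a path may repeat vertices. Through recursive identifications, we also allow other countable sets of vertices, and pairs of reals in place of $x$.

\begin{proposition}\label{countable}
Let $G$ be an open graph, let $C_0,\ldots,C_{m-1}$ be targets, and let $\kappa:\om\to\{0,\ldots,m-1\}$ satisfy $B_q\lw C_{\kappa(q)}$ for all $q$. Then there is $A\subseteq2^{<\om}$ such that, for all $q$,
$$B_q\lw A^\om\lw C_0\oplus\cdots\oplus C_{m-1}.$$
If $G$ is $\Hyp$ and $\kappa$ is recursive, then $A$ can be chosen one-counter.
\end{proposition}

\begin{proof}
We call $\kappa(q)$ the \emph{colour} of $q$, and refer to the last assertion as the \emph{effective case}. Let $b_i$ be a base point of $C_i$. By (W2), all open sets and all closed sets reduce to each $C_i$.

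\step In the effective case we first make $G$ r.e. By (E1), there are $z_0\in2^\om$, an oracle machine $\Phi$ which enumerates $R$ with oracle $z_0$, and uniformly recursive binary trees $T_n$ whose sets of branches satisfy $\bigcup_n[T_n]=2^\om\setminus\{z_0\}$. Define an r.e. open graph $G'$ on the disjoint union of $\om$ and $\om^2$. Its edges at $(z,x)$ are
\begin{itemize}
\item $p\to q$, if $\Phi$ with oracle $z$ enumerates some $(p,s,q)$ with $s\prec x$;
\item $p\to(n,0)$, for all $p$ and $n$;
\item $(n,j)\to(n,j+1)$, if $z\lceil j\in T_n$.
\end{itemize}
The associated sets are
$$B'_{(n,j)}=[T_n]\times2^\om,\qquad B'_p=\{(z,x)\mid z\neq z_0\mbox{ or }x\in B_p\}.$$
The former are closed, and we give colour $0$ to the new vertices. Also $B_p\lw B'_p$, and $B'_p\lw C_{\kappa(p)}$ by Lemma \ref{absorb}(a) with $K=\{z_0\}\times2^\om$. So we may replace $G$ by $G'$.

\step In both cases, add a vertex $o$ of colour $0$ whose only edge is a loop, present for all $x$. Then rename each vertex $q$ as $mq+\kappa(q)$, the unused integers becoming isolated vertices. We may thus assume that $\kappa(q)=q\bmod m$.

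Let $(p_n,s_n,q_n)_{n\in\om}$ enumerate $R$ with each triple repeated infinitely often, recursively in the effective case. For $s\in2^n$, put $e(s)=(p_n,q_n)$ if $s_n\prec s$, and $e(s)=(o,o)$ otherwise. Then, for every $x$,
\begin{equation}\label{edges}
\mbox{the sequence }(e(x\lceil n))_{n\in\om}\mbox{ lists the edges of }G_x\mbox{, each infinitely often.}
\end{equation}

\step We now write this list as an infinite word. Fix a recursive bijection $\nu:2^{<\om}\to\om$. Let $\Si_0$ consist of the letters $0,1,{\bf a},{\bf d}_0,\ldots,{\bf d}_{m-1}$ and of finitely many auxiliary letters, and let $\Si=\Si_0\cup\{\#\}$. Let $s\in2^{<\om}$ be non-empty, let $s^-$ be $s$ without its last letter, and let $e(s)=(p,q)$. The \emph{block} of $s$ is
$$\bl(s)=0^{\nu(s^-)}\,1\ \gamma(s)\ {\bf a}\,0^p\ {\bf d}_{\kappa(q)}\,0^q\ 1\,0^{\nu(s)}.$$
Here $\gamma(s)$ is a word in the auxiliary letters. In the general case it is empty. In the effective case we choose it so that the words which are \emph{not} blocks form a one-counter language, as follows.

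The set $H$ of the quadruples $(\nu(s^-),p,q,\nu(s))$ as above is recursive. Take a deterministic register machine \cite{Min67}, with $r\geq4$ registers, which halts from the contents $(k,p,q,k',0,\ldots,0)$ exactly when $(k,p,q,k')\in H$. Write a configuration as $\ell\,{\bf f}_1^{n_1}\ldots{\bf f}_r^{n_r}$, where $\ell$ is the instruction label and the $n_i$ are the contents of the registers. The labels and the ${\bf f}_i$ are the auxiliary letters. Let $\gamma(s)$ be the concatenation of the successive configurations of the computation on the quadruple of $s$. In any configuration, the label and the set of empty registers prescribe the next label, and the change $-1$, $0$ or $1$ of each register. So a word is a block if and only if the following conditions hold.
\begin{enumerate}
\item It has the form $0^k1\gamma\,{\bf a}0^p{\bf d}_{\kappa(q)}0^q10^{k'}$, where $\gamma$ is a non-empty sequence of configurations. The first has the initial label, and its registers beyond the fourth are empty. The last, and only the last, has the halting label. Each label after the first is the prescribed one.
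\item The first four registers of the first configuration contain $k,p,q,k'$.
\item From each configuration to the next, each register changes as prescribed.
\end{enumerate}
Condition 1 is regular. In a word satisfying it, a failure of 2 or 3 is found by guessing its place and comparing two exponents. One counter suffices for this.

\step Define the \emph{headers} $\hd(q,t)={\bf d}_{\kappa(q)}0^q10^{\nu(t)}\#$, for $q\in\om$ and $t\in2^{<\om}$. Put
\begin{align*}
D&=\{\hd(q,t)\,w\,{\bf a}\,0^q\mid q\in\om,\ t\in2^{<\om},\ w\in\Si^{<\om}\},\\
W&=\{\#w\#\mid w\in\Si_0^{<\om}\mbox{ is not a block}\}\cup\{10^k\#0^{k'}1\mid k\neq k'\},\\
J&=\{{\bf d}_i\mid i<m,\ b_i\in C_i\},\\
X&=D^\om\ \cup\ D^*J\,\Si_0^\om\ \cup\ \Si^{<\om}W\,\Si^\om.
\end{align*}
An \emph{error} is a factor belonging to $W$. Every word of $D\cup W$ contains $\#$. The language $D$ is one-counter, because $\nu$ is onto and $\kappa(q)=q\bmod m$. In the effective case $W$ is one-counter too. The finite system
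$$D_{00}=D,\quad D_{01}=J,\quad D_{11}=\Si_0,\quad D_{02}=\Si^{<\om}W,\quad D_{22}=\Si$$
has $X_0=X$, $X_1=\Si_0^\om$ and $X_2=\Si^\om$. These sets are non-empty and the last two are closed. By Proposition \ref{finite}, it remains to prove that $B_q\lw X\lw C_0\oplus\cdots\oplus C_{m-1}$ for all $q$.

\step For $x\in N_t$ put
$$\varphi_{q,t}(x)=\hd(q,t)\ \bl(x\lceil(|t|+1))\,\#\ \bl(x\lceil(|t|+2))\,\#\ldots$$
This is a homeomorphism from $N_t$ onto a compact set $K_{q,t}$. By the definition of $W$, the elements of $K_{q,t}$ are exactly the words of $N_{\hd(q,t)}$ with infinitely many $\#$ and no error. We claim that
\begin{equation}\label{code}
\varphi_{q,t}(x)\in X\ \Longleftrightarrow\ x\in B_q.
\end{equation}
The word $y=\varphi_{q,t}(x)$ is in $X$ if and only if it is in $D^\om$. A factorization of $y$ over $D$ can only cut just before a letter ${\bf d}_i$. Apart from the first letter of $y$, there is exactly one such letter in each block. Consider the one in $\bl(x\lceil n)$, where $n>|t|$ and $e(x\lceil n)=(p,q')$. The prefix of $y$ before this letter is in $D$ exactly when $p=q$, and the tail starting with this letter is $\varphi_{q',x\lceil n}(x)$. Hence $y\in D^\om$ if and only if there are $|t|<n_0<n_1<\ldots$ such that the edges $e(x\lceil n_0),e(x\lceil n_1),\ldots$ form a path starting at $q$. Now (\ref{code}) follows from (\ref{edges}).

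Taking $t=\emptyset$, we get $B_q\lw X$. We also get $X|K_{q,t}\lw C_{\kappa(q)}$ for all $t$.

\step Next we show that $(X\cap N_{\hd(q,t)})\setminus K_{q,t}$ is open. Let $y$ be in this set. As $K_{q,t}$ is closed, it is enough to see that $y$ is interior to $X$. This is clear if $y$ has an error.

Otherwise $y$ has finitely many $\#$, so $y\in v'\Si_0^\om$ for some $v'\in D^*J$. Let $v$ be the prefix of $y$ ending with its last $\#$. Since $y$ has no error, $v$ ends with $10^{\nu(s)}\#$ for some $s$. Choose $n$ greater than $|v'|$, $|v|+|\bl(s0)|$ and $|v|+|\bl(s1)|$, and let $y'\in N_{y\lceil n}$. If $y'$ has no $\#$ after $v$, then $y'\in v'\Si_0^\om\subseteq X$. If it has one, then the word between $v$ and the next $\#$ is too long to be $\bl(s0)$ or $\bl(s1)$. So $y'$ has an error, and again $y'\in X$.

Lemma \ref{absorb}(a), applied in $N_{\hd(q,t)}$, now gives $X|N_{\hd(q,t)}\lw C_{\kappa(q)}$.

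\step Fix $i<m$. The set $N_{{\bf d}_i}$ is the disjoint union of the closed set $K={\bf d}_i\Si_0^\om$ and of the sets $N_u$ with $u\in{\bf d}_i\Si_0^{<\om}\#$. A point of $K$ is in $X$ if and only if ${\bf d}_i\in J$, that is, if and only if $b_i\in C_i$. If $u$ is a header, we have just seen that $X|N_u\lw C_i$. If it is not, then $X\cap N_u$ consists of the words of $N_u$ having an error, so it is open and reduces to $C_i$. By Lemma \ref{absorb}(b), $X|N_{{\bf d}_i}\lw C_i$.

Finally, on the clopen set of words which start with none of the ${\bf d}_i$, membership in $X$ again means having an error, which is an open condition. Thus $X\lw C_0\oplus\cdots\oplus C_{m-1}$. \qed
\end{proof}

The next lemma plays the role that Kuratowski's theorem plays in \cite{FL07}.

\begin{lemma}\label{graph}
Let $C\subseteq2^\om$ be Borel and not open. There is an open graph $G$ such that every $B_q$ reduces to $C$ and some $B_q$ is equal to $C$. If $C$ is $\Hyp$, then $G$ can be chosen $\Hyp$.
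\end{lemma}

\begin{proof}
Let $\xi\geq2$ be least such that $C\in\bS{\xi}$, and let ${\bf\Gamma}=\bigcup_{1\leq\eta<\xi}\bP{\eta}$. This class is closed under finite intersections, and its elements reduce to $C$ by (W1).

Fix a $\bS{\xi}$-code of $C$. List as $(P_i)_{i\in\om}$ all the clopen sets, and the complements of the sets given by the proper subcodes. All $P_i$ are in $\bf\Gamma$. An index of the first kind has \emph{height} $0$. The height of an index of the second kind is the least $\eta$ for which its subcode is a $\bS{\eta}$-code. From the code we read off a sequence $(i_k)$ and a map $g:\om^3\to\om$ such that
$$C=\bigcup_kP_{i_k},\qquad P_i=\bigcap_n\bigcup_kP_{g(i,n,k)}.$$
Here $g(i,n,k)=i$ if $i$ has height $0$, and otherwise $g(i,n,k)$ has smaller height than $i$. Fix also a recursive sequence $(j_l,n_l)_{l\geq1}$, with $j_l<l$, in which every pair of integers occurs infinitely often.

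The vertices of $G$ are the finite sequences of integers. The empty sequence has an edge to each sequence $(i_k)$ of length one. A sequence $\sigma$ of length $l\geq1$ has in $G_x$ the edges
$$\sigma\to\sigma^\frown g(\sigma(j_l),n_l,k),\qquad k\in\om,$$
provided that $x\in P_i$ for every entry $i$ of $\sigma$ of height $0$. This condition is clopen.

For $\sigma\neq\emptyset$ we have $B_\sigma=\bigcap_{j<|\sigma|}P_{\sigma(j)}$. Indeed, if $x$ is in the intersection, then at each step we can choose $k$ so that $x$ belongs to the set indexed by the new entry. Conversely, an infinite path from $\sigma$ gives $\tau\in\om^\om$ extending $\sigma$. We have $x\in P_i$ for all entries $i$ of $\tau$ of height $0$. Moreover, for each entry $i$ and each $n$, some $g(i,n,k)$ is an entry. By induction on the height, $x\in P_i$ for all entries $i$ of $\tau$.

So $B_\sigma\in{\bf\Gamma}$ if $\sigma\neq\emptyset$, and $B_\emptyset=C$. The construction is arithmetical in the code, so the last assertion follows from (E2). \qed
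\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We begin with (b). If $B$ is empty, take $A=\emptyset$. Otherwise it is enough to find a finite system of regular languages with $X_0=B$ and $X_p\lw B$ for all $p$. We can then delete the states with $X_p=\emptyset$ and apply Proposition \ref{finite}. There are three cases.
\begin{itemize}
\item $B$ is open. Take the regular language $D_{01}=\{u\in\Si^+\mid N_u\subseteq B\}$, and $D_{11}=\Si$.
\item $B$ is $\bS2$ and not open. By Landweber's theorem \cite{PP04}, there are a deterministic finite automaton and a set $F$ of states such that $B$ consists of the words whose run eventually stays in $F$. Use the states in $F$ and a new state $0$. For $p,q\in F$, let $D_{0q}$ be the set of non-empty words leading from the initial state to $q$, and $D_{pq}$ the set of letters leading from $p$ to $q$. For $p\in F$ the set $X_p$ is closed, so it reduces to $B$ by (W1).
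\item $B$ is not $\bS2$. By McNaughton's theorem \cite{PP04}, $B=\bigcup_{1\leq p<k}U_pV_p^\om$, where $U_p,V_p\subseteq\Si^+$ are regular and $V_p$ is prefix-free. Take $D_{0p}=U_p$ and $D_{pp}=V_p$. For $p\geq1$ the set $X_p=V_p^\om=\bigcap_nV_p^n\Si^\om$ is $\bP2$, so it reduces to $B$ by (W1).
\end{itemize}

\step We prove (a), and (c) for $\Hyp$ sets. If $B$ has finite level, then (W3) and (b) give a regular $A$. So assume that $B$ is not of finite level and, using $h$, that $\Si=2$. Let $T$ and $C_0,\ldots,C_{m-1}$ be given by Lemma \ref{decomp}. Apply Lemma \ref{graph} to each $C_i$, and take the disjoint union of the resulting graphs, giving colour $i$ to the vertices of the $i$th one. Proposition \ref{countable} provides $A$ with $C_i\lw A^\om\lw C_0\oplus\cdots\oplus C_{m-1}$ for each $i$. Hence $A^\om\ew B$. If $B$ is $\Hyp$, then so are the $C_i$ and the graph, and $A$ can be chosen one-counter.

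\step It remains to treat $B=V^\om$, where $V$ is a $\Hyp$ language. We make the same reductions and keep $T$ and the $C_i$. Consider the $\Hyp$ open graph on $\om\times T$ which has the edge $(j,t)\to(j',t')$ at $x$ when
$$j<j',\qquad t\prec x-x\lceil j\qquad\mbox{and}\qquad x(j)\ldots x(j'-1)\in V.$$
Then $B_{(j,t)}=\{x\mid x-x\lceil j\in B\cap N_t\}$. For each $t\in T$ choose $i(t)$ with $t^{-1}B\lw C_{i(t)}$. We have $B_{(j,t)}\lw C_{i(t)}$, and the colouring $(j,t)\mapsto i(t)$ is recursive since $T$ is finite. Proposition \ref{countable} gives a one-counter language $A$ with $B\cap N_t=B_{(0,t)}\lw A^\om\lw B$ for all $t\in T$. Hence $A^\om\ew B$. \qed

\medskip
For recursive $\xi$ and $\eta$, the class $D_\eta(\bS{\xi})$ has a $\Hyp$ complete set. So Theorem \ref{main} has the following consequences.

\begin{corollary}
(a) The $\om$-powers of regular languages realize the whole Wagner hierarchy, that is, all the Wadge degrees of $\om$-regular languages.\smallskip

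\noindent (b) For $1\leq\xi,\eta<\ck$, each of the classes $\bS{\xi}$, $\bP{\xi}$, $D_\eta(\bS{\xi})$ and $\check D_\eta(\bS{\xi})$ has a complete set which is the $\om$-power of a one-counter language.\smallskip

\noindent (c) The one-counter, context-free, recursive, r.e. and $\Hyp$ languages all give the same Wadge degrees of Borel $\om$-powers.
\end{corollary}

Our second theorem says how high the degrees in (c) go.

\begin{theorem}\label{sup}
(a) If $A$ is a $\Hyp$ language and $A^\om$ is Borel, then the rank of $A^\om$ is smaller than $\delta^1_2$.\smallskip

\noindent (b) For each $\alpha<\delta^1_2$ there is a one-counter language $A\subseteq2^{<\om}$ such that $A^\om$ is Borel of rank at least $\alpha$.
\end{theorem}

For (a) we use the rank of \cite{Lec05}. Let $A\subseteq\Si^+$. For $y\in\Si^\om$, let $T_y$ be the tree of finite sequences of words of $A$ whose concatenation is a prefix of $y$. It is well-founded exactly when $y\notin A^\om$. In this case the rank of its root is
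$$\rho(y)=\sup\{\rho(y-a)+1\mid a\in A,\ a\prec y\}.$$
We put $S_A=\{w\in\WO\mid\mbox{no }y\notin A^\om\mbox{ satisfies }\rho(y)=|w|\}$. The next lemma is essentially due to Lecomte \cite{Lec05}.

\begin{lemma}\label{rank}
The set $S_A$ is $\varPi^1_1(A)$, and it is non-empty if and only if $A^\om$ is Borel. If $w\in S_A$, then $A^\om\in\bS{|w|+1}$.
\end{lemma}

\begin{proof}
Let $w\in\WO$. We have $y\notin A^\om$ and $\rho(y)=|w|$ if and only if some map from $T_y\setminus\{\emptyset\}$ onto $(\om,w)$ satisfies the recursive equation of the rank function. This is a $\varSigma^1_1$ condition on $(A,y,w)$, so $S_A$ is $\varPi^1_1(A)$. If $A^\om$ is Borel, then $\{T_y\mid y\notin A^\om\}$ is analytic, and $S_A\neq\emptyset$ by (E3).

Now let $w\in S_A$. If $\rho(y)>|w|$, then some node of $T_y$ has rank $|w|$. The corresponding tail $y'$ of $y$ has $\rho(y')=|w|$, which is impossible. So all the values of $\rho$ are below $|w|$. Put $Y_0=\Si^\om$, $Y_{\eta+1}=AY_\eta$, and $Y_\lambda=\bigcap_{\eta<\lambda}Y_\eta$ for limit $\lambda$. By induction on $\eta<\om_1$, we have $Y_\eta\in\bS{\eta+1}$ and $Y_\eta=A^\om\cup\{y\notin A^\om\mid\rho(y)\geq\eta\}$. Hence $A^\om=Y_{|w|}\in\bS{|w|+1}$. \qed
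\end{proof}

\noindent{\bf Proof of Theorem \ref{sup}.} (a) We may assume that $\emptyset\notin A$. The set $S_A$ is non-empty and $\varPi^1_1$, so it has a $\varDelta^1_2$ element $w$ by (E4). The rank of $A^\om$ is at most $|w|+1<\delta^1_2$.

\medskip\noindent (b) Let $1\leq\alpha<\delta^1_2$. It is enough to find an r.e. open graph such that \emph{all} the sets $B_q$ are Borel and one of them is not $\bS{\alpha}$. Indeed, the $B_q$ then lie in a single class $\bP{\xi}$ with $\xi\geq2$. Lemma \ref{decomp}, applied to a Borel set outside $\bS{\xi}$, gives a target $C\notin\bS{\xi}$. All the $B_q$ reduce to $C$ by (W1), and Proposition \ref{countable} with $m=1$ gives the required language.

\step There is $\beta_0<\delta^1_2$ such that $\WO_{\leq\beta}\notin\bS{\alpha}$ for all countable $\beta\geq\beta_0$. To see this, take a $\varDelta^1_2$ well-order $u$ with $|u|\geq\alpha$. A universal $\bP{\alpha}$ set built along $u$ is a $\Hyp(u)$ set $E\notin\bS{\alpha}$. Write $E=f^{-1}(\WO)$ with $f$ recursive in $u$. By (E3), $f[E]\subseteq\WO_{\leq\beta_0}$ for some $\beta_0$ recursive in $u$. Then $\beta_0<\delta^1_2$, and $E=f^{-1}(\WO_{\leq\beta})$ for all $\beta\geq\beta_0$.

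\step Next we define a recursive theory whose models have well-founded parts of bounded height. We use standard facts about the constructible hierarchy, see \cite{Jec03}. Let $v\in\WO$ be $\varDelta^1_2$ with $|v|\geq\beta_0$. As $\{v\}$ is $\varSigma^1_2$, there is a recursive map $\ell$ from pairs of reals to linear orders such that
$$v'=v\ \Longleftrightarrow\ \exists y\ \ \ell(v',y)\in\WO.$$
Let $\Theta_0$ be the theory ZF without the power set axiom, together with the sentence ``there are $v',y$ such that both $v'$ and $\ell(v',y)$ are isomorphic to ordinals''. By Shoenfield's absoluteness theorem there are such $v',y$ in $L$, so $L_{\om_1^L}$ satisfies $\Theta_0$. Let $\beta$ be least such that $L_\beta$ satisfies $\Theta_0$. It is countable, by the L\"owenheim--Skolem theorem and condensation. A transitive model of $\Theta_0$ contains $|v|$, so $\beta>\beta_0$.

Let $\Theta$ be $\Theta_0$ together with the sentence ``no $L_\gamma$ satisfies $\Theta_0$''. Then $L_\beta$ satisfies $\Theta$. Moreover,
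\begin{equation}\label{bound}
\mbox{in any model of }\Theta\mbox{, every well-founded ordinal has type less than }\beta.
\end{equation}
Otherwise some model $M$ of $\Theta$ has an ordinal of type exactly $\beta$. Then $M$ is an $\om$-model, the corresponding level of its constructible hierarchy is isomorphic to $L_\beta$, and $M$ computes the satisfaction relation of this level correctly. This contradicts the last axiom of $\Theta$.

\step Add constants $k_0,k_1,\ldots$ and a recursive list of Henkin axioms, leaving infinitely many constants unused as witnesses. The complete consistent theories containing $\Theta$ and these axioms form the set $[S]$ of branches of a recursive binary tree $S$. Each $z\in[S]$ describes a model $M_z$ of $\Theta$ whose elements are all named by constants, and every countable model of $\Theta$ arises in this way.

Let $O_z$ be the set of those $a\in\om$ such that $z$ contains ``$k_a$ is an ordinal'' and contains no equation $k_a=k_b$ with $b<a$. For $a,b\in O_z$, write $b<_za$ if $z$ contains $k_b\in k_a$. These conditions are decided recursively from finitely many bits of $z$. For $z\in[S]$, the order $(O_z,<_z)$ is a copy of the ordinals of $M_z$.

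We define an r.e. open graph on the disjoint union of $\om^2$ and $\om^{<\om}$. Its edges at $(z,x)$, where $x$ codes a binary relation on $\om$, are
\begin{itemize}
\item $(n,a)\to(n+1,b)$, if $z\lceil n\in S$, $a,b\in O_z$ and $b<_za$;
\item $\sigma\to(0,a)$, for all $\sigma\in\om^{<\om}$ and $a\in\om$;
\item $\sigma\to\sigma^\frown b$, if $z\lceil|\sigma|\in S$ and $\sigma^\frown b$ is an embedding of the restriction of $x$ to $\{0,\ldots,|\sigma|\}$ into $(O_z,<_z)$.
\end{itemize}

\step We check that all the associated sets are Borel. Recall that, for each countable $\gamma$, the orders of type $\gamma$ on subsets of $\om$ form a Borel set.

We have $(z,x)\in B_{(n,a)}$ if and only if $z\in[S]$, $a\in O_z$, and the predecessors of $a$ are not well-ordered. By (\ref{bound}), the last condition says that they are not of type $\gamma$ for any $\gamma<\beta$. So $B_{(n,a)}$ is Borel.

We have $(z,x)\in B_\sigma$ if and only if $z\in[S]$ and either $O_z$ is ill-founded, or $\sigma$ extends to an embedding of $(\om,x)$ into $O_z$. The first alternative defines the Borel set $\bigcup_aB_{(0,a)}$. If it fails, then $O_z$ has type at most $\beta$ by (\ref{bound}). In this case $\sigma$ extends to an embedding exactly when $x$ is a linear order, $\sigma$ is an embedding on its domain, and each of the $|\sigma|+1$ open intervals of $x$ determined by this domain is a well-order no longer than the corresponding interval of $O_z$. Only types at most $\beta$ are involved, so $B_\sigma$ is Borel.

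Finally, choose $z$ such that $M_z$ is isomorphic to $L_\beta$. The section of $B_\emptyset$ at $z$ is $\WO_{\leq\beta}$, so $B_\emptyset$ is not $\bS{\alpha}$. \qed

\begin{remark}
The ranks of the Borel $\varSigma^1_1$ sets have supremum $\gamma^1_2>\delta^1_2$ \cite{KMS89}. By Theorem \ref{sup}(a), the hypothesis ``$B$ is $\Hyp$'' in Theorem \ref{main}(c) therefore cannot be weakened to ``$B$ is $\varSigma^1_1$''.
\end{remark}

\section{Concluding remarks and further work}

Since $\om$-powers are analytic, one may ask whether Theorem \ref{main}(a) holds for all analytic sets. The answer depends on the axioms of set theory.

\begin{theorem}\label{analytic}
(a) Under analytic determinacy, the Wadge degrees of $\om$-powers are exactly those of the analytic subsets of $2^\om$.\smallskip

\noindent (b) If $\om_1^L=\om_1$, then some analytic subset of $2^\om$ is not Wadge equivalent to any $\om$-power.
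\end{theorem}

\begin{proof}
(a) Under this hypothesis every non-Borel analytic set is analytic complete \cite[Section 26]{Kec95}. There is an analytic complete $\om$-power \cite{Fin03,Lec05}, and Theorem \ref{main} gives the other degrees.

(b) The set $P=\{x\in2^\om\mid x\in L_{\om_1^x}\}$, where $\om_1^x$ is the first ordinal not recursive in $x$, is $\varPi^1_1$, has no non-empty perfect subset, and has the cardinality of $\om_1^L$ \cite{Kec75}. Under our hypothesis it is uncountable, hence not Borel. It suffices to show that every $\om$-power which reduces to $\neg P$ is Borel.

Suppose that $A^\om=f^{-1}(\neg P)$, with $f$ continuous and $\emptyset\notin A$. This is a $\varPi^1_2$ statement about $A$ and a code of $f$. By Shoenfield's theorem it remains true in a generic extension in which $\om_1^L$ is countable. There $P\subseteq L$ is countable, so $A^\om$ is Borel, and $S_A\neq\emptyset$ by Lemma \ref{rank}. The statement $S_A\neq\emptyset$ is $\varSigma^1_2(A)$, so it holds in the ground model. By Lemma \ref{rank} again, $A^\om$ is Borel. \qed
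\end{proof}

We do not know whether the conclusion of Theorem \ref{analytic}(a) implies analytic determinacy.

For one-counter languages, all non-zero recursive ordinals occur as ranks of $\om$-powers, and the ranks are cofinal in $\delta^1_2$. We have not determined exactly which ordinals between $\ck$ and $\delta^1_2$ occur. By Theorem \ref{main}(c), it would be enough to answer this for hyperarithmetical languages.

Finally, our languages allow many factorizations of the same word. Finkel asked which Borel classes have complete $\om$-powers generated by context-free codes \cite[Section 8.3]{Fin08}. Our construction does not address this question, or its analogue for Wadge degrees.

\begin{thebibliography}{99}

\bibitem{Arn83} Arnold: Topological characterizations of infinite behaviours of transition systems. ICALP 1983, LNCS 154.

\bibitem{Ber79} Berstel: \emph{Transductions and Context-Free Languages}. Teubner, 1979.

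\bibitem{Dup01} Duparc: Wadge hierarchy and Veblen hierarchy, part I: Borel sets of finite rank. J. Symbolic Logic 66 (2001).

\bibitem{DF07} Duparc, Finkel: An $\om$-power of a context-free language which is Borel above ${\bf\Delta}^0_\om$. In \emph{Foundations of the Formal Sciences V: Infinite Games}, College Publications, 2007.

\bibitem{DFL26} Duparc, Finkel, Lecomte: Some complete $\om$-powers of a one-counter language in the difference hierarchy. arXiv:2610.16473 (2026).

\bibitem{Fin01} Finkel: Topological properties of omega context-free languages. Theoret. Comput. Sci. 262 (2001).

\bibitem{Fin03} Finkel: Borel hierarchy and omega context free languages. Theoret. Comput. Sci. 290 (2003).

\bibitem{Fin04} Finkel: An $\om$-power of a finitary language which is a Borel set of infinite rank. Fund. Inform. 62 (2004).

\bibitem{Fin06} Finkel: Borel ranks and Wadge degrees of context free $\om$-languages. Math. Structures Comput. Sci. 16 (2006).

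\bibitem{Fin08} Finkel: Topological complexity of context-free $\om$-languages: a survey. arXiv:0806.1413.

\bibitem{FGL26} Finkel, Girardot, Lecomte: Some regular $\om$-powers in the Hausdorff--Kuratowski hierarchy. Theoret. Comput. Sci. (2026).

\bibitem{FL07} Finkel, Lecomte: There exist some $\om$-powers of any Borel rank. CSL 2007, LNCS 4646; arXiv:0706.3523.

\bibitem{FL09} Finkel, Lecomte: Classical and effective descriptive complexities of $\om$-powers. Ann. Pure Appl. Logic 160 (2009); arXiv:0708.4176.

\bibitem{FL20} Finkel, Lecomte: Some complete $\om$-powers of a one-counter language, for any Borel class of finite rank. arXiv:2006.08174 (2020).

\bibitem{FL24} Finkel, Lecomte: Wadge degrees of ${\bf\Delta}^0_2$ omega-powers. arXiv:2407.10520 (2024).

\bibitem{Jec03} Jech: \emph{Set Theory}, third edition. Springer, 2003.

\bibitem{Kec75} Kechris: The theory of countable analytical sets. Trans. Amer. Math. Soc. 202 (1975).

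\bibitem{Kec95} Kechris: \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KMS89} Kechris, Marker, Sami: $\varPi^1_1$ Borel sets. J. Symbolic Logic 54 (1989).

\bibitem{Lec05} Lecomte: $\om$-powers and descriptive set theory. J. Symbolic Logic 70 (2005), 1210--1232.

\bibitem{Lou80} Louveau: A separation theorem for $\varSigma^1_1$ sets. Trans. Amer. Math. Soc. 260 (1980).

\bibitem{Min67} Minsky: \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Mos80} Moschovakis: \emph{Descriptive Set Theory}. North-Holland, 1980.

\bibitem{Niw90} Niwinski: A problem on $\om$-powers. Workshop on Logics and Recognizable Sets, University of Kiel, 1990.

\bibitem{PP04} Perrin, Pin: \emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem{Sac90} Sacks: \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Sim92} Simonnet: \emph{Automates et th\'eorie descriptive}. Ph.D. thesis, Universit\'e Paris 7, 1992.

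\bibitem{Sta97} Staiger: $\om$-languages. In \emph{Handbook of Formal Languages}, vol. 3, Springer, 1997.

\bibitem{Vis26} Vishnikin: On omega-powers of infinite difference rank. arXiv:2610.10089 (2026).

\bibitem{Wad83} Wadge: \emph{Reducibility and Determinateness on the Baire Space}. Ph.D. thesis, University of California, Berkeley, 1983.

\bibitem{Wag79} Wagner: On $\om$-regular sets. Information and Control 43 (1979).

\end{thebibliography}

\end{document}
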